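\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AT}{\mathcal{A}_{\Theta}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\diag}{\operatorname{diag}}

\title{\uppercase{Cyclic shifts and a short proof of the stability of rotation relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Theta$ be a nondegenerate real skew-symmetric $n\times n$ matrix, $n\geq2$. We give a short proof that $n$ unitaries which almost satisfy the rotation relations for $\Theta$, and which meet finitely many necessary trace conditions, are close to unitaries satisfying the relations exactly. The ambient algebra may be any unital $C^*$-algebra with stable rank one and comparison of projections. This contains the theorem of Chakraborty and Hua, in which $\Theta$ is strongly totally irrational and the algebra is simple with tracial rank at most one. Three elementary lemmas on unitaries take the place of the existence and uniqueness theorems on which their proof rests.
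\end{abstract}

\section{Introduction}

Fix $n\geq2$ and a real skew-symmetric matrix $\Theta=(\theta_{jk})_{n\times n}$. The \emph{rotation relations} for unitaries $u_1,\dots,u_n$ are
\begin{equation}\label{rot}
u_ku_j=e^{2\pi i\theta_{jk}}u_ju_k,\qquad j,k=1,\dots,n.
\end{equation}
Their universal solution $\fu=(\fu_1,\dots,\fu_n)$ generates the noncommutative torus $\AT$, whose canonical tracial state we write as $\tau_\Theta$. Call an $n$-tuple of unitaries a \emph{$\delta$-solution} if the two sides of each equation in (\ref{rot}) differ in norm by less than $\delta$. The stability problem asks when a $\delta$-solution is near a true solution.

Voiculescu \cite{V} showed that stability fails for two almost commuting unitary matrices, and Exel and Loring \cite{EL} traced the failure to a topological invariant. For $n=2$, Hua and Lin \cite{HL} proved that a trace condition is the only obstruction in unital simple separable algebras of tracial rank zero. Hua and Wang \cite{HW} treated nondegenerate $3\times3$ matrices and tracial rank at most one.

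For general $n$, Chakraborty and Hua \cite{CH} constructed projections $P_I\in\AT$, indexed by the nonempty subsets $I\subset\{1,\dots,n\}$ of even cardinality, with
\begin{equation}\label{PI}
\tau_\Theta(P_I)=\pf(M_I^\Theta)+\sum_{0<|J|<|I|}k_{I,J}\,\pf(M_J^\Theta)+k_I,\qquad k_{I,J},\,k_I\in\Z.
\end{equation}
Here $\pf(M_I^\Theta)$ is the pfaffian of the principal submatrix on $I$. They assume that $\Theta$ is \emph{strongly totally irrational}, which means totally irrational (Definition \ref{nondeg}) and subject to further inequalities between pfaffians. Substituting a $\delta$-solution $u$ into a polynomial approximation of $P_I$ gives a projection $R_I(u)$ (Definition \ref{test}). Their main result is the following.

\begin{theorem}[\cite{CH}]\label{CHthm}
Suppose that $\Theta$ is strongly totally irrational. Every $\ep>0$ admits a $\delta>0$ with this property. If $\A$ is a unital simple separable $C^*$-algebra of tracial rank at most one, and $u$ is a $\delta$-solution in $\A$ such that $\tau(R_I(u))$ equals the right side of {\rm(\ref{PI})} for all $I$ and all tracial states $\tau$, then {\rm(\ref{rot})} has a solution $\tilde u$ in $\A$ with $\|\tilde u_j-u_j\|<\ep$ for all $j$.
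\end{theorem}

The proofs in \cite{HW,CH} run through Lin's existence and uniqueness theorems for maps from AH algebras into algebras of tracial rank at most one \cite{LinAH}. To apply those theorems one has to match $\KL$-classes, traces and de la Harpe--Skandalis determinants, and to bound spectral measures from below. We use none of this, and we obtain a more general statement.

\begin{theorem}[cf.\ Theorem \ref{main} and Corollary \ref{cor}]\label{intro}
The conclusion of Theorem \ref{CHthm} holds for every nondegenerate $\Theta$ and every unital $C^*$-algebra $\A$ with stable rank one and comparison of projections. The $P_I$ may be any finitely many projections in $\AT$ whose classes, together with $[1]$, span $\K_0(\AT)\otimes\Q$. The trace conditions then read $\tau(R_I(u))=\tau_\Theta(P_I)$.
\end{theorem}

The idea is as follows. In stable rank one, a unitary can be pushed into a much smaller corner along a path of length at most $18\pi$, however small the corner is. If the unitary is the weight of a long cyclic shift, the path can be spread along the shift, so that up to conjugation the shift hardly moves. We present $\AT$ as a limit of circle algebras whose connecting maps are such shifts. A homomorphism defined on one stage can then be carried to the next stage with a small error, and the errors are summable.

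We rely on the known structure of the single algebra $\AT$. This means Phillips' theorem that it is an AT algebra \cite{Ph}, which \cite{CH} also needs, and the classical results \cite{BDR,Ell93} on AT algebras of real rank zero, which let us choose its presentation. These say nothing about $\A$ or about approximate solutions. No result of \cite{CH} is used. Their explicit construction of the $P_I$ is a separate matter which we do not reprove, since our argument applies to any choice.

The devices we combine have earlier sources. Lemma \ref{shift} is a form of Berg's technique \cite{Berg}, and the connecting maps are of the type used by Bunce and Deddens \cite{BD} and by Elliott \cite{Ell93}. Lemma \ref{half} is a metric version of Rieffel's reduction of the size of an invertible matrix \cite{R83}; see \cite{Ph92} for short paths of projections and \cite{GLX} for reduction to a corner modulo commutators. The telescoping sum in Lemma \ref{corner} is modelled on the commutator arguments of \cite{HS}. The passage to a sequence algebra is standard \cite{Lor} and also appears in \cite{HW,CH}.

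Section \ref{pre} collects definitions and quoted results. Section \ref{model} contains the three lemmas and the presentation of $\AT$. In Section \ref{stab} we prove the stability theorem, deduce Theorem \ref{CHthm}, and check that the trace conditions are necessary.

\section{Preliminaries}\label{pre}

All homomorphisms between $C^*$-algebras are unital $*$-homomorphisms. We write $T(\A)$ for the set of tracial states of $\A$, and use the same letter for a trace, its unnormalized extensions to matrices, and the map it induces on $\K_0$.

\begin{definition}\label{nondeg}
The matrix $\Theta$ is \emph{nondegenerate} if $x=0$ is the only $x\in\Z^n$ with $\Theta x\in\Z^n$. It is \emph{totally irrational} if the $2^{n-1}$ numbers $1$ and $\pf(M_I^\Theta)$, for $I\ne\emptyset$ of even cardinality, are linearly independent over $\Q$. In that case $1$ and the $\theta_{jk}$ with $j<k$ are independent, so $\Theta$ is nondegenerate.
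\end{definition}

An \emph{AT algebra} is an inductive limit of finite direct sums of matrix algebras over $C(\T)$. Such an algebra has stable rank one.

\begin{theorem}[\cite{Ph,Ell84,R88}]\label{structure}
For nondegenerate $\Theta$, the algebra $\AT$ is a simple AT algebra, $\tau_\Theta$ is its only tracial state, and $\K_0(\AT)\cong\K_1(\AT)\cong\Z^{2^{n-1}}$. A nonzero $g\in\K_0(\AT)$ is positive exactly when $\tau_\Theta(g)>0$. The group $\tau_\Theta(\K_0(\AT))$ is generated by $1$ and the numbers $\pf(M_I^\Theta)$.
\end{theorem}

\begin{theorem}[\cite{BDR,Ell93}]\label{elliott}
A simple unital AT algebra with a unique tracial state has real rank zero. Two simple unital AT algebras of real rank zero are isomorphic if their invariants $(\K_0,\K_0^+,[1],\K_1)$ are isomorphic.
\end{theorem}

We say that $\A$ has \emph{comparison of projections} if $p\precsim q$ whenever $p,q$ are projections in matrix algebras over $\A$ with $\tau(p)<\tau(q)$ for all $\tau\in T(\A)$. The next statement is all we need to know about tracial rank.

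\begin{theorem}[Theorems 3.6.10 and 3.7.2 of \cite{Linbook}]\label{TR}
A unital simple separable $C^*$-algebra of tracial rank at most one has stable rank one and comparison of projections.
\end{theorem}

We also use three textbook facts. Let $\chi$ be the characteristic function of $(\frac12,\infty)$.
\begin{itemize}
\item[(F1)] Stable rank one passes to corners and matrix algebras. It implies cancellation, so $[p]\leq[q]$ in $\K_0$ gives $p\precsim q$.
\item[(F2)] Let $\A$ have stable rank one, let $F\subset F'$ be a unital inclusion of finite dimensional algebras, and let $\kappa:\K_0(F')\to\K_0(\A)$ be positive with $\kappa[1]=[1]$. A homomorphism $\varphi:F\to\A$ with $[\varphi(p)]=\kappa[p]$ for all projections $p\in F$ extends to a homomorphism $F'\to\A$ inducing $\kappa$ (see \cite[Lemma 7.3.2]{RLL}).
\item[(F3)] If $p$ is a projection, $x=x^*$ and $\|x-p\|<\frac12$, then $\frac12\notin\operatorname{spec}(x)$ and $[\chi(x)]=[p]$.
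\end{itemize}

\begin{definition}\label{test}
A \emph{test system} for $\Theta$ is a finite family of pairs $(P_I,h_I)$ such that:
\begin{itemize}
\item[(i)] the $P_I$ are projections in $\AT$ whose classes, together with $[1]$, span $\K_0(\AT)\otimes\Q$;
\item[(ii)] each $h_I$ is a self-adjoint noncommutative $*$-polynomial in $n$ variables with $\|h_I(\fu)-P_I\|<\frac12$.
\end{itemize}
For an $n$-tuple $u$ of unitaries, we put $R_I(u)=\chi(h_I(u))$ whenever $\frac12\notin\operatorname{spec}(h_I(u))$.
\end{definition}

This is the definition of $R_I$ in \cite{CH}, where $h_I$ is taken to be a symmetrized Fourier polynomial within $\frac18$ of $P_I$.

\begin{notation}\label{paths}
For a projection $p\in\A$, let $U_p$ be the group of unitaries $u\in\A$ with $u(1-p)=1-p$. We identify it with the unitary group of $p\A p$. We write $u\sim_L v$ if an $L$-Lipschitz path of unitaries, parametrized by $[0,1]$, joins $u$ to $v$. This relation is preserved, with the same $L$, by direct sums and by left or right multiplication by a fixed unitary. The constants add when paths are concatenated. A unitary $\sigma$ with finite spectrum satisfies $\sigma\sim_\pi1$, and therefore
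\[
\sigma u\sim_\pi u\qquad\text{and}\qquad\sigma u\sigma^*\sim_{2\pi}u .
\]
This applies to symmetries (self-adjoint unitaries) and to permutation matrices.
\end{notation}

\section{Short paths of unitaries and construction of the shift model}\label{model}

We begin by halving the support of a unitary.

\begin{lemma}\label{half}
Let $\A$ be unital with stable rank one, and let $p$ be a projection with $1-p\precsim p$. For every unitary $u\in\A$ there is $v\in U_p$ with $u\sim_{4\pi}v$.
\end{lemma}

\begin{proof}
Choose an invertible $a\in p\A p$ close to $pup$, and put
\[
x=a+(1-p)up,\qquad y=x(x^*x)^{-1/2},\qquad q=yy^*,
\]
with the inverse taken in $p\A p$. Then $y^*y=p$ and $y$ is close to $up$, so we may assume $\|q-upu^*\|<1$. The element $b=py=a(x^*x)^{-1/2}$ is invertible in $p\A p$. Hence $pqp=bb^*\geq cp$ and $qpq=yb^*by^*\geq cq$ for some $c>0$, and
\[
\|p-q\|=\max\{\|p(1-q)\|,\|q(1-p)\|\}<1.
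\]
Two projections $p',q'$ at distance less than $1$ are conjugate by a symmetry, namely the sign of $p'+q'-1$. So there are symmetries $\sigma_1,\sigma_2$ such that $\sigma_2\sigma_1u$ commutes with $p$. Write $\sigma_2\sigma_1u=v_1v_2$ with $v_1\in U_p$ and $v_2\in U_{1-p}$. Since $1-p\precsim p$, some symmetry $\sigma$ exchanges $1-p$ with a subprojection of $p$. Then
\[
u\sim_{2\pi}v_1v_2\sim_{2\pi}v_1\sigma v_2\sigma\in U_p.\qedhere
\]
\end{proof}

Repeated halving gives paths whose lengths grow with the number of steps. Performing the steps simultaneously removes this dependence.

\begin{lemma}\label{corner}
Let $\A$ be unital with stable rank one. Let $e\leq f$ be projections with $N[e]\leq[f]\leq2N[e]$ in $\K_0(\A)$ for some integer $N\geq2$. For every $u\in U_f$ there is $v\in U_e$ such that $u\sim_{18\pi}v$ within $U_f$.
\end{lemma}

\begin{proof}
Put $B=e\A e$. By (F1) there is a projection $q$ with $e\leq q\leq f$ and $f-q\precsim q$, and an identification $q\A q=M_N(B)$ in which $e$ is the first diagonal matrix unit. Choose $j\geq0$ with $2^{j+1}\leq N<2^{j+2}$. Apply Lemma \ref{half} three times, passing from $f\A f$ to $M_N(B)$, then to $M_{2^{j+1}}(B)$, then to $M_{2^j}(B)$. This joins $u$ to a unitary $u_j\in M_{2^j}(B)$ with constant $12\pi$. If $j=0$ we are done.

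Otherwise, use the same lemma to choose unitaries $u_t\in M_{2^t}(B)$ with
\[
u_{t}\sim_{4\pi}u_{t-1}\oplus1_{2^{t-1}}\qquad(t=j,j-1,\dots,1).
\]
Put $y=u_{j-1}\oplus\dots\oplus u_0\oplus1_1\in M_{2^j}(B)$. In $M_{2^{j+1}}(B)$, running all these paths at once gives
\begin{align*}
u_j\oplus y&\sim_{4\pi}(u_{j-1}\oplus1_{2^{j-1}})\oplus\dots\oplus(u_0\oplus1_1)\oplus u_0\oplus1_1\\
&\sim_{2\pi}(u_0\oplus1_{2^j-1})\oplus y,
\end{align*}
where the second step is conjugation by a permutation matrix. Multiplying by $1_{2^j}\oplus y^*$ yields $u_j\oplus1_{2^j}\sim_{6\pi}u_0\oplus1_{2^{j+1}-1}$. Take $v=u_0+(1-e)$.
\end{proof}

The third lemma spreads a path along a shift.

\begin{lemma}\label{shift}
Let $f\leq g$ be projections in a unital $C^*$-algebra. Let $s\in U_g$ and $d\geq1$, and suppose that the projections $s^tfs^{-t}$, $0\leq t\leq d$, are mutually orthogonal. If $v\sim_Lv'$ within $U_f$, then there is $w\in U_g$ with
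\[
\|w\,sv'\,w^*-sv\|\leq L/d.
\]
\end{lemma}

\begin{proof}
Choose $c_1,\dots,c_{d+1}\in U_f$ with $c_1=vv'^*$, $c_{d+1}=1$ and $\|c_{t+1}-c_t\|\leq L/d$. For $x_t\in U_f$, write $\diag(x_0,\dots,x_d)=\prod_{t=0}^d s^tx_ts^{-t}$, which is a block diagonal element of $U_g$. Let $w=\diag(1,c_1,\dots,c_d)$. Then
\[
s^*ws\,v'=\diag(v,c_2,\dots,c_{d+1}),\qquad vw=\diag(v,c_1,\dots,c_d).
\]
So $\|wsv'w^*-sv\|=\|s^*wsv'-vw\|\leq L/d$.
\end{proof}

We now choose a presentation of $\AT$ suited to Lemma \ref{shift}. From here on $\Theta$ is nondegenerate, $r=2^{n-1}$, and $\nu$ ranges over $1,\dots,r$.

\begin{proposition}\label{shiftmodel}
There are increasing sequences of unital subalgebras $F_k\subset B_k$ of $\AT$, $k\geq1$, with $F_k$ finite dimensional and $\bigcup_kB_k$ dense. There are also minimal projections $e_{k,\nu}$ in $r$ distinct summands of $F_k$, and unitaries $z_{k,\nu}\in B_k$ and $s_{k,\nu}\in F_{k+1}$ belonging to $U_{e_{k,\nu}}$, with the following properties.
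\begin{itemize}
\item[\rm(1)] $B_k$ is generated by $F_k$ and the $z_{k,\nu}$. Given a homomorphism $\rho:F_k\to\A$ and any $v_\nu\in U_{\rho(e_{k,\nu})}$, there is an extension of $\rho$ to $B_k$ sending $z_{k,\nu}$ to $v_\nu$.
\item[\rm(2)] $e_{k+1,\nu}\leq e_{k,\nu}$, and the projections $s_{k,\nu}^te_{k+1,\nu}s_{k,\nu}^{-t}$, $0\leq t\leq2^k$, are mutually orthogonal.
\item[\rm(3)] $z_{k,\nu}=s_{k,\nu}z_{k+1,\nu}$.
\end{itemize}
\end{proposition}

\begin{proof}
We build an algebra $C$ with this structure and then identify it with $\AT$.

\emph{Construction.} Since $\AT$ is an AT algebra, its ordered $\K_0$-group with order unit is that of a unital AF algebra $D=\overline{\bigcup F_k}$. By the description of the order in Theorem \ref{structure}, $D$ is simple and has a unique tracial state. As $\K_0(D)\cong\Z^r$, we may discard finitely many $F_k$ and assume that each has at least $r\geq2$ summands. By simplicity we may pass to a subsequence in which all multiplicities of the inclusions are positive. A composite of $t$ such inclusions has all multiplicities at least $2^{t-1}$. So we may assume that every multiplicity of $F_k\subset F_{k+1}$ is at least $d_k=2^k+1$.

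Number the summands of each $F_k$, and choose a minimal projection $e_{1,\nu}$ in the $\nu$th summand of $F_1$. Given $e_{k,\nu}$, choose $d_k$ orthogonal minimal projections below it in the $\nu$th summand of $F_{k+1}$. Call the first of them $e_{k+1,\nu}$. Let $s_{k,\nu}\in F_{k+1}$ be the cyclic permutation matrix on these $d_k$ projections, extended by $1$ on their complement. Then (2) holds.

Let $B_k$ be $F_k$ with each of its first $r$ summands tensored by $C(\T)$. Put $z_{k,\nu}=e_{k,\nu}\otimes z+(1-e_{k,\nu})$, where $z$ is the coordinate function. A homomorphism on $M_m\otimes C(\T)$ amounts to a system of matrix units and a unitary in the first corner, so (1) holds. In particular, formula (3) extends $F_k\subset F_{k+1}$ to a homomorphism $B_k\to B_{k+1}$. Let $C$ be the inductive limit. It is an AT algebra, because each $B_k$ is a retract of $F_k\otimes C(\T)$.

\emph{Injectivity and simplicity.} Let $\pi_{k,\nu,\lambda}$ be evaluation of the $\nu$th summand of $B_k$ at $\lambda\in\T$. Under $\pi_{k+1,\nu,\lambda}$, the unitary $z_{k,\nu}$ acts on the $d_k$ chosen coordinates as a cyclic shift with total weight $\lambda$. Its eigenvalues there are the $d_k$th roots of $\lambda$. Thus
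\begin{equation}\label{roots}
\pi_{k+1,\nu,\lambda}|_{B_k}\ \text{ contains }\ \pi_{k,\nu,\mu}\ \text{ whenever }\ \mu^{d_k}=\lambda .
\end{equation}
The connecting maps are therefore injective on the first $r$ summands, and they are clearly injective on the others.

A nonzero closed ideal $J$ of $C$ meets some summand of some $B_k$ nontrivially. If that summand is a matrix algebra, then $J\cap D\neq0$. Otherwise $\pi_{k,\nu,\mu}(J\cap B_k)\neq0$ for some $\nu$ and all $\mu$ in an open arc. For large $l$, every $\lambda\in\T$ has a $(d_k\cdots d_{l-1})$th root in this arc. By (\ref{roots}), $J$ then contains the whole $\nu$th summand of $B_l$, and again $J\cap D\neq0$. Since $D$ is simple and contains the unit, $J=C$.

\emph{Traces.} As a unital AT algebra, $C$ has a tracial state. Let $\tau$ be any one, and put $\|x\|_2=\tau(x^*x)^{1/2}$. By (2) and (3),
\[
\|z_{k,\nu}-s_{k,\nu}\cdots s_{l,\nu}\|_2=\|z_{l+1,\nu}-1\|_2\leq2\tau(e_{l+1,\nu})^{1/2}\leq2d_l^{-1/2}\longrightarrow0.
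\]
So the value of $\tau$ on any word in the generators of $B_k$ and their adjoints is the limit of its values on a sequence in $D$ that does not depend on $\tau$. Since $D$ has a unique tracial state, so does $C$.

\emph{$\K$-theory.} The inclusions $F_k\subset B_k$ are order isomorphisms on $\K_0$, so $\K_0(C)\cong\K_0(D)\cong\K_0(\AT)$ as ordered groups with order unit. The classes $[z_{k,\nu}]$ form a basis of $\K_1(B_k)$, and $[z_{k,\nu}]=[z_{k+1,\nu}]$ by (3). Hence $\K_1(C)\cong\Z^r$. Theorems \ref{structure} and \ref{elliott} now give $C\cong\AT$.
\end{proof}

We record a consequence of (3). If homomorphisms $\varphi$ and $\psi$, both defined on $B_k$, agree on $F_k$, then
\begin{equation}\label{same}
\|\varphi(z_{l,\nu})-\psi(z_{l,\nu})\|=\|\varphi(z_{k,\nu})-\psi(z_{k,\nu})\|\qquad(l\leq k),
\end{equation}
because $z_{l,\nu}$ is a unitary of $F_k$ times $z_{k,\nu}$.

\section{Stability of rotation relations in $C^*$-algebras of stable rank one}\label{stab}

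The proof has two steps. We first show that a homomorphism on one stage $B_{k+1}$ almost extends to $\AT$, provided that its $\K_0$-map extends positively. We then show that a sufficiently good approximate solution supplies such a homomorphism.

\begin{proposition}\label{extend}
Let $\A$ be unital with stable rank one, and let $\kappa:\K_0(\AT)\to\K_0(\A)$ be a positive homomorphism with $\kappa[1]=[1]$. Let $k\geq1$, and let $\varphi:B_{k+1}\to\A$ be a homomorphism with $[\varphi(p)]=\kappa[p]$ for all projections $p\in F_{k+1}$. Then there is a homomorphism $\psi:\AT\to\A$ such that
\[
\psi|_{F_k}=\varphi|_{F_k}\qquad\text{and}\qquad\|\psi(z_{k,\nu})-\varphi(z_{k,\nu})\|\leq36\pi\cdot2^{-k}\quad\text{for all }\nu.
\]
\end{proposition}

\begin{proof}
We first construct $\varphi^+:B_{k+2}\to\A$ which satisfies the hypothesis with $k+1$ in place of $k$, and for which
\begin{equation}\label{step}
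\varphi^+|_{F_k}=\varphi|_{F_k},\qquad\|\varphi^+(z_{k,\nu})-\varphi(z_{k,\nu})\|\leq18\pi\cdot2^{-k}.
\end{equation}
By (F2), extend $\varphi|_{F_{k+1}}$ to $\rho:F_{k+2}\to\A$ with $[\rho(p)]=\kappa[p]$ for all projections $p\in F_{k+2}$. Fix $\nu$, and put
\[
e=\rho(e_{k+2,\nu}),\qquad f=\rho(e_{k+1,\nu}),\qquad g=\rho(e_{k,\nu}),\qquad v=\varphi(z_{k+1,\nu})\in U_f.
\]
By Proposition \ref{shiftmodel}(2), the ratio $\tau_\Theta(e_{k+1,\nu})/\tau_\Theta(e_{k+2,\nu})$ is at least $3$. It therefore lies strictly between $N$ and $2N$ for some integer $N\geq2$. Theorem \ref{structure} and the positivity of $\kappa$ give $N[e]\leq[f]\leq2N[e]$. Lemma \ref{corner}, applied to $\rho(s_{k+1,\nu})^*v$, provides $v_\nu\in U_e$ with
\[
v\sim_{18\pi}v':=\rho(s_{k+1,\nu})v_\nu\quad\text{within }U_f.
\]
Let $\varphi':B_{k+2}\to\A$ be the extension of $\rho$ with $\varphi'(z_{k+2,\nu})=v_\nu$ for every $\nu$. With $s=\rho(s_{k,\nu})$, we have $\varphi(z_{k,\nu})=sv$ and $\varphi'(z_{k,\nu})=sv'$. By Lemma \ref{shift}, with $d=2^k$, there is $w_\nu\in U_g$ such that
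\[
\|w_\nu\varphi'(z_{k,\nu})w_\nu^*-\varphi(z_{k,\nu})\|\leq18\pi\cdot2^{-k}.
\]
Choose matrix units $(e^\nu_{ab})$ for the $\nu$th summand of $F_k$ with $e^\nu_{11}=e_{k,\nu}$, and set
\[
W=1+\sum_{\nu}\sum_a\rho(e^\nu_{a1})(w_\nu-1)\rho(e^\nu_{1a}).
\]
This unitary commutes with $\rho(F_k)$ and agrees with $w_\nu$ on $\rho(e_{k,\nu})$. Hence $\varphi^+=W\varphi'(\cdot)W^*$ satisfies (\ref{step}). Conjugation does not change $\K_0$-classes, so $\varphi^+$ also satisfies the hypothesis at the next stage.

Now put $\varphi_k=\varphi$ and $\varphi_{l+1}=\varphi_l^+$ for $l\geq k$, so that $\varphi_l$ is defined on $B_{l+1}$. By (\ref{step}) and (\ref{same}), whenever $j\leq l$ the maps $\varphi_{l+1}$ and $\varphi_l$ agree on $F_j$ and differ by at most $18\pi\cdot2^{-l}$ on each $z_{j,\nu}$. So the $\varphi_l$ converge on the generators of every $B_j$, and hence pointwise on $\bigcup_jB_j$. The limit extends to a homomorphism $\psi$ on $\AT$. Summing the errors over $l\geq k$ gives the stated bound.
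\end{proof}

We can now prove the stability theorem.

\begin{theorem}\label{main}
Let $\Theta$ be nondegenerate, and fix a test system $(P_I,h_I)$. For every $\ep>0$ there is $\delta>0$ with the following property. Let $\A$ be a unital $C^*$-algebra with stable rank one and comparison of projections, and let $u$ be a $\delta$-solution in $\A$. Then every $R_I(u)$ is defined. If, moreover,
\begin{equation}\label{trace}
\tau(R_I(u))=\tau_\Theta(P_I)\qquad\text{for all $I$ and all $\tau\in T(\A)$},
\end{equation}
then there are unitaries $\tilde u_1,\dots,\tilde u_n\in\A$ satisfying {\rm(\ref{rot})} with $\|\tilde u_j-u_j\|<\ep$ for all $j$.
\end{theorem}

\begin{proof}
Choose $l$, and elements $b_1,\dots,b_n$ of the $*$-algebra generated by $F_l$ and the $z_{l,\nu}$, with $\|b_j-\fu_j\|<\ep/3$. Since the $b_j$ are fixed polynomials, we can choose $k\geq l$ such that
\begin{equation}\label{cont}
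\|\psi(b_j)-\varphi(b_j)\|<\ep/3\qquad(j=1,\dots,n)
\end{equation}
for any two homomorphisms on $B_l$ that agree on $F_l$ and differ by at most $36\pi\cdot2^{-k}$ on each $z_{l,\nu}$.

Suppose that the theorem fails for $\ep$, and for each $m$ take a counterexample $u^{(m)}$ in an algebra $\A_m$ with $\delta=1/m$. Let $Q=\prod_m\A_m/\bigoplus_m\A_m$. The sequences $(u_j^{(m)})_m$ satisfy (\ref{rot}) in $Q$, so they define a homomorphism $\Phi:\AT\to Q$. Recall that projections, equivalences between them, and systems of matrix units lift from matrix algebras over $Q$, for all large $m$.

\emph{Lifting one stage.} Lift $\Phi|_{F_{k+1}}$ to homomorphisms $\rho_m:F_{k+1}\to\A_m$, for large $m$. The element $\Phi(e_{k+1,\nu}z_{k+1,\nu})$ lifts to an asymptotically unitary sequence in the corners cut down by $\rho_m(e_{k+1,\nu})$, and polar decomposition makes its terms unitary for large $m$. By Proposition \ref{shiftmodel}(1), we obtain homomorphisms $\varphi_m:B_{k+1}\to\A_m$ that lift $\Phi|_{B_{k+1}}$. In particular,
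\begin{equation}\label{close}
\limsup_m\|\varphi_m(b_j)-u_j^{(m)}\|=\|\Phi(b_j-\fu_j)\|<\ep/3.
\end{equation}

\emph{Lifting $\K_0$.} The map $\Phi$ induces a homomorphism from $\K_0(\AT)$ to $\prod_m\K_0(\A_m)/\bigoplus_m\K_0(\A_m)$. Since $\K_0(\AT)$ is free, this lifts to homomorphisms $\kappa_m:\K_0(\AT)\to\K_0(\A_m)$. Thus, if $p\in\AT$ is a projection and $(p_m)$ is a lift of $\Phi(p)$ by projections, then $\kappa_m[p]=[p_m]$ for large $m$. Apply this to $1$, to the diagonal matrix units of $F_{k+1}$, and to the $P_I$. For a lift $(p_m)$ of $\Phi(P_I)$ we have
\[
\limsup_m\|h_I(u^{(m)})-p_m\|\leq\|h_I(\fu)-P_I\|<\tfrac12,
\]
so (F3) applies. Hence for large $m$ all the $R_I(u^{(m)})$ are defined, and
\[
\kappa_m[1]=[1],\qquad\kappa_m[P_I]=[R_I(u^{(m)})],\qquad\kappa_m[p]=[\varphi_m(p)]
\]
for all $I$ and all projections $p\in F_{k+1}$. For these $m$, the counterexample $u^{(m)}$ must satisfy (\ref{trace}) and have no solution of (\ref{rot}) within $\ep$ of it.

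\emph{Conclusion.} By (\ref{trace}), for each $\tau\in T(\A_m)$ the maps $\tau\circ\kappa_m$ and $\tau_\Theta$ agree on $[1]$ and on all $[P_I]$. These classes span $\K_0(\AT)$ rationally, so $\tau\circ\kappa_m=\tau_\Theta$. A nonzero positive class therefore has an image on which every trace is strictly positive. By comparison of projections, $\kappa_m$ is positive.

Proposition \ref{extend} now gives $\psi_m:\AT\to\A_m$, and by (\ref{same}) the pair $\psi_m,\varphi_m$ satisfies (\ref{cont}). Together with (\ref{close}), this gives, for large $m$,
\[
\|\psi_m(\fu_j)-u_j^{(m)}\|\leq\|\fu_j-b_j\|+\|\psi_m(b_j)-\varphi_m(b_j)\|+\|\varphi_m(b_j)-u_j^{(m)}\|<\ep.
\]
The unitaries $\psi_m(\fu_j)$ satisfy (\ref{rot}), a contradiction.
\end{proof}

The theorem of Chakraborty and Hua is a special case.

\begin{corollary}\label{cor}
Let $\Theta$ be totally irrational. Then $\AT$ contains projections $P_I$ with traces of the form {\rm(\ref{PI})}. For any such projections, and any $h_I$ as in Definition {\rm\ref{test}(ii)}, the conclusion of Theorem \ref{CHthm} holds.
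\end{corollary}

\begin{proof}
By Theorem \ref{structure}, some class in $\K_0(\AT)$ has trace equal to the fractional part of $\pf(M_I^\Theta)$, and this class lies between $0$ and $[1]$. By (F1) it is the class of a projection in $\AT$. This proves the first assertion.

Now let the $P_I$ be any projections satisfying (\ref{PI}). The numbers $1$ and $\tau_\Theta(P_I)$ arise from $1$ and the $\pf(M_I^\Theta)$ by a unitriangular change of basis, so they are linearly independent over $\Q$. Hence the $2^{n-1}$ classes $[1]$ and $[P_I]$ are independent, and they span $\K_0(\AT)\otimes\Q$. Thus $(P_I,h_I)$ is a test system. Apply Theorems \ref{TR} and \ref{main}.
\end{proof}

We finish with the necessity of the trace conditions.

\begin{proposition}
Let $\Theta$ be nondegenerate, and fix a test system. There is $\eta>0$ with the following property. If $u$ and $\tilde u$ are $n$-tuples of unitaries in a unital $C^*$-algebra $\A$, if $\tilde u$ satisfies {\rm(\ref{rot})}, and if $\|\tilde u_j-u_j\|<\eta$ for all $j$, then every $R_I(u)$ is defined and {\rm(\ref{trace})} holds.
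\end{proposition}

\begin{proof}
Let $\psi:\AT\to\A$ send $\fu_j$ to $\tilde u_j$. Then $\|h_I(\tilde u)-\psi(P_I)\|\leq\|h_I(\fu)-P_I\|<\frac12$. For $\eta$ small, depending only on the test system, it follows that $\|h_I(u)-\psi(P_I)\|<\frac12$. By (F3), $[R_I(u)]=[\psi(P_I)]$. Finally, $\tau\circ\psi=\tau_\Theta$ for every $\tau\in T(\A)$, because $\tau_\Theta$ is the only tracial state on $\AT$.
\end{proof}

\end{document}
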